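\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,a4wide,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=9mm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\myicon}{$\,\,\,\triangleright$}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Prescribing minimal hypersurfaces in positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

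\begin{abstract}
By theorems of Frankel and Lawson, a two-sided minimal hypersurface in a closed manifold of positive Ricci curvature carries the fundamental groups of both of its sides.
We prove a converse for scalar curvature: in a simply connected spin manifold of positive scalar curvature and dimension at least five, every hypersurface with this property is totally geodesic for some metric of positive scalar curvature.

This is a case of a necessary and sufficient criterion which answers a question of Frenck on minimal and totally geodesic hypersurfaces, for all separating hypersurfaces satisfying a condition on fundamental groups.
The proof combines bordism theory with a construction of three-sheeted minimal hypersurfaces.

A simply connected example shows that the criterion fails without such a condition.
\end{abstract}

\keywords{Positive scalar curvature, minimal hypersurfaces, totally geodesic hypersurfaces, mean convex boundary, surgery, bordism, catenoidal necks}
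\subjclass[2020]{53C21, 53C42; Secondary: 57R65, 57R90}

\maketitle
\tableofcontents

\section{Introduction}

Every closed embedded hypersurface $\Sigma$ of a closed connected manifold $M$ is minimal for some Riemannian metric.
This changes once the metric is required to be positively curved.
If the Ricci curvature is positive and $\Sigma$ is minimal and two-sided, then, by the work of Frankel \cite{Frankel} and Lawson \cite{Lawson}, $\Sigma$ is connected, it separates $M$ into two pieces $M_+$ and $M_-$, and both maps $\pi_1(\Sigma)\to\pi_1(M_\pm)$ are onto.
We say that a hypersurface with these topological properties is of \emph{Heegaard type}.

For scalar curvature, Frenck \cite[Question~D]{Frenck} has asked which two-sided hypersurfaces can be made minimal, stable minimal or totally geodesic by a metric with $\scal>0$.
He showed that the answer is negative in general.
He also showed that it is positive if $M$ has positive scalar curvature and $\pi_1(\Sigma)\to\pi_1(M)$ is split injective, under assumptions on the dimension and on spin structures, see \cite[Thm.~E]{Frenck}.
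This leaves open all compressible hypersurfaces, for instance every hypersurface of a sphere which is not simply connected.

There is an obvious necessary condition for a separating hypersurface to be minimal: each side must carry a positive scalar curvature metric with mean convex boundary.
For hypersurfaces of Heegaard type in dimensions $n\ge5$ this condition is always met, as Lawson and Michelsohn \cite{LM} proved.
In general it is the subject of the doubling conjecture of Rosenberg and Weinberger \cite{RW}.
However, the metrics so obtained on $M_+$ and $M_-$ induce unrelated metrics on $\Sigma$.
The difficulty is to make them agree.

Our main result, Theorem~\ref{main}, achieves this for a class of hypersurfaces which we call admissible.
Let $n=\dim M\geq5$ and assume that $M$ is spin, or that $M$ is oriented and neither $M_+$ nor $M_-$ has a spin universal cover.
Then an admissible hypersurface is minimal, equivalently totally geodesic, for some positive scalar curvature metric \emph{if and only if} $M$ admits positive scalar curvature and both sides admit positive scalar curvature with mean convex boundary.
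Admissibility is a condition on fundamental groups.
It holds whenever $\pi_1(\Sigma)$ is generated by loops which are contractible in $M_+$ or in $M_-$, and it holds for all hypersurfaces of Heegaard type if $\pi_1(M)$ is free.

In particular, we obtain a converse to the Frankel--Lawson theorem for scalar curvature.
Every hypersurface of Heegaard type in $S^n$, $n\ge5$, or in any closed simply connected spin $n$-manifold of positive scalar curvature, is totally geodesic for some metric with $\scal>0$.
Nothing is assumed about the topology of $\Sigma$ itself.
It may be a product of hyperbolic surfaces, for example.

The proof has two parts.
By surgery, the problem depends only on a bordism class which records the fundamental groups of both sides.
Doubles and closed manifolds account for part of this class.
We represent the remainder by three parallel copies of a compression of $\Sigma$, joined by catenoidal necks along spheres of codimension two.
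Joining parallel sheets by catenoids is an idea from the doubling and stacking constructions of Kapouleas and Yang \cite{KY} and Wiygul \cite{Wiygul}.
In our setting no equation has to be solved.
In codimension two the distance between the sheets exceeds the error in the mean curvature by a logarithmic factor, so a $C^2$-small change of the ambient metric removes the error.

Section~\ref{sec:bordism} contains the reduction to bordism and Section~\ref{sec:necks} the construction of the necks.
The two are combined in Section~\ref{sec:main}.
In Section~\ref{sec:appl} we draw the consequences mentioned above.
We also construct a hypersurface in a simply connected spin manifold which meets all the necessary conditions named so far but is never minimal, see Theorem~\ref{counter}.
What remains open of Frenck's question is recorded in Remark~\ref{open}.

\section{Surgery and bordism for minimal hypersurfaces}\label{sec:bordism}

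We fix $n\geq5$ and one of two bordism theories $\Omega_*$, spin or oriented.
Except in Section~\ref{sec:necks}, all manifolds, bordisms and surgeries come with the corresponding structure.
We abbreviate ``positive scalar curvature'' by \emph{psc}.
A boundary is \emph{mean convex} if $H\ge0$, the sign being such that Euclidean balls have $H>0$.

\subsection{Divided manifolds}

\begin{definition}
A \emph{divided manifold} is a closed $n$-manifold $M=M_+\cup_\Sigma M_-$ written as the union of two compact $n$-manifolds which meet in their common boundary $\Sigma$.
The pieces may be empty or disconnected, and $\Sigma$ is oriented as the boundary of $M_+$.
We call $M$ \emph{realizable} if it carries a psc metric for which $\Sigma$ is minimal.
\end{definition}

\begin{lemma}\label{symmetric}
Let $M$ be a divided manifold.
Suppose that $M_+$ and $M_-$ carry psc metrics with mean convex boundary which induce the same metric $g_0$ on $\Sigma$.
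Then $M$ carries a psc metric which takes the form
\begin{equation}\label{eq:normal}
dt^2+(1-Ct^2)\,g_0
\end{equation}
on a tubular neighborhood of $\Sigma=\{t=0\}$, for some constant $C$.
In particular, this holds if $M$ is realizable.
\end{lemma}

\begin{proof}
We use the deformation theorem of B\"ar and Hanke \cite[Thm.~3.7]{BH} with prescribed second fundamental form $0$.
It says that, for every sufficiently large $C$, a psc metric with compact mean convex boundary can be deformed into a psc metric which has the same boundary metric $g_0$ and is given by \eqref{eq:normal} in a geodesic collar.
Apply this to both sides with the same $C$ and glue.
By uniqueness of collars the result is diffeomorphic to $M$ as a divided manifold.
\end{proof}

For the metric \eqref{eq:normal} the reflection $t\mapsto -t$ is an isometry, so $\Sigma$ is totally geodesic.
The lemma also shows that the double of a psc manifold with mean convex boundary is realizable, which goes back to \cite[Thm.~5.7]{GLspin}.

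We recall the facts from surgery theory that we need.
\begin{enumerate}[(S1)]
\item\label{S1}
If a surgery of codimension at least $3$ is performed on a psc manifold, the result has a psc metric which is unchanged outside a prescribed neighborhood of the surgery sphere \cite{GL,SY}.
This local construction is equivariant \cite{BB,Hanke}.
In particular, if an isometric involution of the neighborhood acts on the embedded $S^k\times D^{q}$ by a reflection of $D^q$, then the new metric can be chosen invariant under the induced involution.
\item\label{S2}
A compact $n$-manifold built from handles of index at most $n-3$ has a psc metric which is a product near the boundary \cite{Carr,Gajer}.
\item\label{S3}
Let $W$ be a bordism from $N$ to $N'$, relative to the boundary if there is one.
If $(W,N)$ is $k$-connected and $k\le\dim W-4$, then $W$ is built from $N$ by handles of index at least $k+1$ \cite{Wall}.
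\end{enumerate}

\begin{lemma}\label{trace}
Let $M=M_+\cup_\Sigma M_-$ be realizable.
Let $T$ be a bordism from $\Sigma$ to $\Sigma'$ which is built from $\Sigma$ by handles of index at most $n-2$.
Then $(M_+\cup_\Sigma T)\cup_{\Sigma'}(M_-\cup_\Sigma -T)$ is realizable.
\end{lemma}

\begin{proof}
It suffices to treat a single handle, of index $j$ say.
If $j=0$, we add a round sphere divided by its equator.

Otherwise we give $M$ a metric as in Lemma~\ref{symmetric}.
The attaching map $S^{j-1}\times D^{n-j}\to\Sigma$ and the coordinate $t$ yield an embedding $S^{j-1}\times D^{n-j+1}\to M$ on which $t\mapsto-t$ acts by a reflection of the disk.
Surgery along this embedding attaches the handle to both $M_+$ and $M_-$.
Its codimension is $n-j+1\geq3$.
By \ref{S1} the result has a psc metric for which $\Sigma'$ is the fixed point set of an isometric involution defined near $\Sigma'$.
Hence $\Sigma'$ is totally geodesic.
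\end{proof}

This contains the existence result of Lawson and Michelsohn \cite{LM} in the form in which we use it.

\begin{corollary}\label{oneside}
Let $N$ be a compact connected $n$-manifold with nonempty connected boundary.
If $\pi_1(\partial N)\to\pi_1(N)$ is onto, then $N$ has a psc metric with minimal boundary.
\end{corollary}

\begin{proof}
By \ref{S3}, $N$ is built from $\partial N$ by handles of index at least $2$, hence from the empty set by handles of index at most $n-2$.
Apply Lemma~\ref{trace} with $M=\emptyset$ and $T=N$.
\end{proof}

\subsection{A bordism principle}\label{groups}

Now let $M=M_+\cup_\Sigma M_-$ be a connected divided manifold with $\Sigma$ nonempty and connected.
If $\Omega_*$ is oriented bordism, we assume that $M_+$ and $M_-$ are \emph{totally nonspin}, i.e., that their universal covers are not spin.
We write
\begin{enumerate}[\myicon]
\item $\Gamma=\pi_1(\Sigma)$ and $G_\pm=\pi_1(M_\pm)$,
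\item $K_\pm$ for the kernel and $\Gamma_\pm=\Gamma/K_\pm\subset G_\pm$ for the image of $\Gamma\to G_\pm$,
\item $Q=\Gamma/K_+K_-$ for the largest common quotient of $\Gamma_+$ and $\Gamma_-$,
\item $\Lambda=\Gamma_+\times_Q\Gamma_-$ for the fiber product.
\end{enumerate}
The natural map $\Gamma\to\Lambda$ is onto.
Indeed, if $\gamma_+,\gamma_-\in\Gamma$ have the same image in $Q$, then $\gamma_+k_+=\gamma_-k_-$ for some $k_\pm\in K_\pm$, and this element maps to $(\gamma_+K_+,\gamma_-K_-)$.

Using functorial classifying spaces we form the double mapping cylinders
\[
X=BG_+\cup\big(B\Lambda\times[-1,1]\big)\cup BG_-
\quad\supset\quad
X_0=B\Gamma_+\cup\big(B\Lambda\times[-1,1]\big)\cup B\Gamma_- .
\]
A \emph{labelling} of a divided manifold $M'=M'_+\cup_{\Sigma'}M'_-$ consists of principal $G_\pm$-bundles over $M'_\pm$, a principal $\Lambda$-bundle over $\Sigma'$, and identifications over $\Sigma'$ of the former with the bundles associated to the latter.
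It determines a map $M'\to X$ for which $\Sigma'$ is the transverse preimage of $B\Lambda\times\{0\}$, and hence a class $[M']\in\Omega_n(X)$.
The Mayer--Vietoris boundary map
\[
\partial\colon\Omega_n(X)\to\Omega_{n-1}(B\Lambda)
\]
sends $[M']$ to $[\Sigma']$.
The classes of realizable labelled divided manifolds form a subgroup $\MM\subset\Omega_n(X)$.

The manifold $M$ itself is labelled by the universal covers of $M_\pm$ and the homomorphism $\Gamma\to\Lambda$.

\begin{proposition}\label{principle}
If $[M]\in\MM$, then $M$ is realizable.
\end{proposition}

\begin{proof}
Choose a bordism over $X$ from a realizable $M'$ to $M$ and make it transverse to $B\Lambda\times\{0\}$.
The preimage of this subspace is an $n$-dimensional bordism $T$ over $B\Lambda$ from $\Sigma'$ to $\Sigma$.
The two halves of the bordism show that $M''_\pm:=M'_\pm\cup_{\Sigma'}\pm T$ is bordant to $M_\pm$ over $BG_\pm$, relative to the boundary.
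This property is unaffected by surgeries over $B\Lambda$ in the interior of $T$.

By such surgeries we first make $T$ connected.
For each of finitely many generators $\tau$ of $\pi_1(T)$ there is a $\gamma\in\Gamma$ with the same image in $\Lambda$, and we kill $\tau\gamma^{-1}$ by surgery on a circle.
Now $(T,\Sigma)$ is $1$-connected.
By \ref{S3}, $T$ is built from $\Sigma'$ by handles of index at most $n-2$.
Lemma~\ref{trace} shows that $M''_+\cup_\Sigma M''_-$ is realizable.

Let $W$ be the bordism over $BG_+$ between $M''_+$ and $M_+$.
After interior surgeries, $W$ is connected and $\pi_1(W)=G_+$.
Then $\pi_2(W,M_+)$ is a finitely generated $\Z[G_+]$-module and a quotient of $\pi_2(W)$.
We represent generators by disjoint embedded $2$-spheres with trivial normal bundles.
In the spin case the normal bundles are trivial anyway; in the oriented case we add a sphere from $M_+$ with $w_2\neq0$ where necessary.
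Surgery on these spheres makes $(W,M_+)$ $2$-connected.
Since $\dim W\geq6$, it follows from \ref{S3} that $M_+$ arises from $M''_+$ by interior surgeries of codimension at least $3$.
The same holds for $M_-$.
By \ref{S1} these surgeries can be carried out without changing the metric near $\Sigma$.
\end{proof}

\section{Necks along submanifolds of codimension two}\label{sec:necks}

In this section $(N,h)$ is a closed psc manifold of dimension $d\geq3$ and $P\subset N$ is a closed submanifold of codimension $2$ with trivial normal bundle.
Our Laplacian is $\Delta=\operatorname{div}\operatorname{grad}$, and the mean curvature of a hypersurface with unit normal $\nu$ is $H=\operatorname{div}\nu$.

We first make the metric rotationally symmetric about $P$.
This changes its $1$-jet along $P$.
We pay for the change with scalar curvature concentrated near $P$, as is done along a boundary in \cite[Sec.~3]{BH}.
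For other deformations of this kind in codimension two see Kazaras and Xu \cite{KX}.

\begin{lemma}\label{standard}
There is a smooth path of psc metrics from $h$ to a metric $h'$ with the following property.
If $\rho$ denotes the $h'$-distance from $P$, then for some $R>0$ the set $\{\rho\le4R\}$ is a tubular neighborhood of $P$ and
\begin{equation}\label{eq:radial}
\Delta_{h'}\rho=\frac{F'(\rho)}{F(\rho)}\qquad\text{for } 0<\rho\le 4R,
\end{equation}
where $F\colon[0,4R]\to\R$ is smooth with $F(0)=0$ and $F'>0$.
\end{lemma}

\begin{proof}
An orthonormal frame of the normal bundle and the normal exponential map identify a neighborhood of $P$ with $P\times D^2(r_0)$.
Let $(r,\theta)$ be polar coordinates on the disk and $h_P$ the metric induced on $P$.
The smooth tensor field
\[
k=(h_P+dr^2+r^2d\theta^2)-h
\]
vanishes along $P$, and $k(\partial_r,\cdot)=0$ by the Gauss lemma.
Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$.
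For small $\eps>0$ and $s\in[0,1]$ put
\[
h_s=h+s\,\chi(r/\eps)\,k .
\]
As $|k|=O(r)$, the tensor $\chi(r/\eps)k$ and its first and second derivatives are $O(\eps)$, $O(1)$ and $O(\eps^{-1})$, respectively.
Moreover, $\partial_r$ is the gradient of $r$ for each $h_s$.
Hence there is a constant $C$, independent of $\eps$ and $s$, such that
\begin{equation}\label{eq:cost}
\scal_{h_s}\geq\scal_h-\frac{Cs}{\eps}\quad\text{for }r\le\eps,
\qquad
\Big|\Delta_{h_s}r-\frac1r\Big|\le C\quad\text{for }0<r\le r_0 .
\end{equation}

Assume $C\eps\le1$ and $4\eps<r_0$.
We choose a smooth function $\phi\colon[0,r_0]\to[0,\infty)$, vanishing near $r_0$, such that
\begin{enumerate}[\myicon]
\item $\phi(r)=Cr^2/\eps$ on $[0,\eps]$;
\item $\phi'\geq C\phi$ on $[\eps,r_0/2]$;
\item $\phi=O(\eps)$ everywhere and $\phi'=O(\eps)$ on $[r_0/2,r_0]$.
\end{enumerate}
To obtain it, let $\phi'/\phi$ decrease from $2/\eps$ to $C$ on $[\eps,2\eps]$, keep it equal to $C$ afterwards, and multiply by a fixed cutoff function on $[r_0/2,r_0]$.
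The function $v=\int_r^{r_0}\phi(t)\,t^{-1}dt$, extended by zero, is smooth on $N$ and satisfies $0\le v=O(\eps|\log\eps|)$.
By \eqref{eq:cost},
\[
-\Delta_{h_s}v=\frac{\phi'}{r}+\frac{\phi}{r}\Big(\Delta_{h_s}r-\frac1r\Big)\geq\frac{\phi'-C\phi}{r}.
\]
The right hand side is at least $C/\eps$ for $r\le\eps$ and at least $-O(\eps)$ elsewhere.

Put $u_s=1+sv$, so that $1\le u_s\le2$ for small $\eps$.
The scalar curvature of $u_s^{4/(d-2)}h_s$ has the sign of
\[
-4\tfrac{d-1}{d-2}\,\Delta_{h_s}u_s+\scal_{h_s}u_s .
\]
For $r\le\eps$ this is at least $4Cs/\eps+\scal_h-2Cs/\eps>0$.
Elsewhere $h_s=h$ and it is at least $\min\scal_h-O(\eps)$.
Thus, for small $\eps$, we have a path of psc metrics starting at $h$.

Near $P$ its endpoint is $h'=U(r)^2(h_P+dr^2+r^2d\theta^2)$ with $U$ smooth and positive.
Here $d\rho=U\,dr$, and \eqref{eq:radial} holds with $F=rU^{d-1}$, regarded as a function of $\rho$.
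\end{proof}

Now let $P=P_+\sqcup P_-$ be a decomposition into unions of components.
Choose disjoint closed tubular neighborhoods $E_\pm$ of $P_\pm$ and put
\[
N^\circ=N\setminus\inte(E_+\cup E_-),\qquad N_\pm=N^\circ\cup E_\pm .
\]
We divide $N\times\R$ into the two regions
\begin{equation}\label{eq:regions}
\begin{aligned}
Z_+&=\big(N\times(-\infty,-1]\big)\cup\big(E_+\times[-1,0]\big)\cup\big(N_+\times[0,1]\big),\\
Z_-&=\big(N_-\times[-1,0]\big)\cup\big(E_-\times[0,1]\big)\cup\big(N\times[1,\infty)\big).
\end{aligned}
\end{equation}
Their common boundary $Z$ consists of the three sheets $N_-\times\{-1\}$, $N^\circ\times\{0\}$ and $N_+\times\{1\}$, joined by the necks $\partial E_+\times[-1,0]$ and $\partial E_-\times[0,1]$.
We round the corners.

\begin{proposition}\label{necks}
There is a psc metric on $N\times\R$ which equals $h+dz^2$ outside a compact set and for which $Z$ is minimal.
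\end{proposition}

\begin{proof}
Running slowly enough through the path of Lemma~\ref{standard}, we obtain a psc metric on $N\times\R$ which equals $h+dz^2$ for large $|z|$ and $g=h'+dz^2$ for $|z|\le2$.
We work in the latter region.

For small $a>0$ define
\[
c_a(\rho)=\int_a^\rho\frac{F(a)}{\sqrt{F(t)^2-F(a)^2}}\,dt,\qquad a\le\rho\le4R .
\]
By \eqref{eq:radial}, a graph $z=c(\rho)$ with upward normal $\nu$ has mean curvature
\[
H=-\frac1F\Big(\frac{Fc'}{\sqrt{1+(c')^2}}\Big)' .
\]
This vanishes for $c=\pm c_a$.
The two graphs join smoothly along $\rho=a$, because their common profile curve solves $d^2\rho/dz^2=F(\rho)F'(\rho)/F(a)^2$ with $\rho=a$ and $d\rho/dz=0$ at $z=0$.

Put $\ell=c_a(R)$.
The integrand is comparable to $a/\sqrt{t^2-a^2}$, uniformly in $a$.
Hence $\ell$ is comparable to $a|\log a|$, and
\begin{equation}\label{eq:log}
\ell\to0,\qquad a/\ell\to0\qquad\text{as }a\to0 .
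\end{equation}
On $[R,4R]$ the function $c_a-\ell$ is nonnegative and $O(a)$ in every $C^k$-norm.
Fix a cutoff function $\psi$ with $\psi=1$ for $\rho\le2R$ and $\psi=0$ for $\rho\geq3R$, and set
\[
c=\ell+\psi\cdot(c_a-\ell).
\]
The hypersurface $\{|z|=c(\rho)\}$ is a neck which coincides with the slices $z=\pm\ell$ for $\rho\geq3R$.
The mean curvature $H$ of its upper half is a function of $\rho$, supported in $[2R,3R]$ and $O(a)$ in every $C^k$-norm.

We remove $H$ by a conformal change.
Fix $\zeta\in C_c^\infty((-\frac12,\frac12))$ with $\zeta(0)=0$ and $\zeta'(0)=1$.
Define
\[
b=-\frac{H}{d\sqrt{1+(c')^2}},\qquad
w=\ell\,b(\rho)\,\zeta\Big(\frac{|z|-c(\rho)}{\ell}\Big)
\]
for $R\le\rho\le4R$, and $w=0$ elsewhere.
Since $c\geq\ell$ on $[R,4R]$, the function $w$ vanishes near $z=0$ and is therefore smooth.
On the upper half of the neck we have $\partial_\nu w=b\sqrt{1+(c')^2}=-H/d$.
So its mean curvature $e^{-w}(H+d\,\partial_\nu w)$ with respect to $e^{2w}g$ is zero.
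By symmetry the same holds for the lower half.
Differentiating $w$ twice gives
\begin{equation}\label{eq:small}
\|w\|_{C^2}=O(a/\ell).
\end{equation}
For small $a$ the support of $w$ lies in $\{\rho\le3R,\ |z|<2\ell\}$.

Now start from the three slices $z=-2\ell,\,0,\,2\ell$.
Near $P_+$ replace the lower two by the neck, translated by $-\ell$.
Near $P_-$ replace the upper two by the neck, translated by $\ell$.
Translate $w$ in the same way.
In each case the remaining slice misses the support of $w$, so the whole hypersurface is minimal for $e^{2w}g$.
By \eqref{eq:log} and \eqref{eq:small} this metric has positive scalar curvature if $a$ is small.
By uniqueness of tubular neighborhoods, a compactly supported diffeomorphism of $N\times\R$ carries the hypersurface onto $Z$.
\end{proof}

\section{Existence of metrics with a prescribed minimal hypersurface}\label{sec:main}

We return to the situation and notation of Subsection~\ref{groups}.

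\begin{definition}\label{admissible}
The hypersurface $\Sigma\subset M$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item\label{adma} the projection $\Gamma\to Q$ factors through a homomorphism $p\colon\pi_1(M)\to Q$, and
\item\label{admb} the projections $\Gamma_\pm\to Q$ have right inverse homomorphisms $s_\pm\colon Q\to\Gamma_\pm$.
\end{enumerate}
\end{definition}

\begin{example}\label{exadm}
The hypersurface $\Sigma$ is admissible in each of the following cases.
\begin{enumerate}[\myicon]
\item $\Gamma=K_+K_-$. Here $Q$ is trivial.
\item $\Sigma$ is of Heegaard type and both maps $\pi_1(M_\pm)\to\pi_1(M)$ split, which they do if $\pi_1(M)$ is free.
Here $\Gamma_\pm=G_\pm$, and $Q=\pi_1(M)$ by van Kampen's theorem.
\item $\pi_1(\Sigma)\to\pi_1(M)$ is split injective, as in \cite[Thm.~E]{Frenck}. Here $Q=\Gamma$.
\end{enumerate}
\end{example}

Assume that $\Sigma$ is admissible.
We also write $p$ for the induced homomorphisms $G_\pm\to Q$ and for the resulting map $X\to BQ$.

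Let $\xi$ be a principal $Q$-bundle.
A \emph{$\pm$-lift} of $\xi$ is a principal $\Gamma_\pm$-bundle together with an isomorphism of its associated $Q$-bundle with $\xi$.
We note:
\begin{enumerate}[\myicon]
\item $s_\pm$ provides every $\xi$ with a $\pm$-lift, which we denote by $\eta_\pm$;
\item over a simply connected manifold any two $\pm$-lifts of $\xi$ are isomorphic, as $\Gamma_\pm\to Q$ is onto;
\item the fiber product over $\xi$ of a $+$-lift and a $-$-lift is a principal $\Lambda$-bundle.
\end{enumerate}
On $\Sigma$, the projections of $\Gamma$ onto $Q$ and $\Gamma_\pm$ define a $Q$-bundle $\xi$ with lifts $\xi_\pm$.
Pairing lifts, we obtain three classes in $\Omega_{n-1}(B\Lambda)$:
\[
\sigma=[\Sigma;\xi_+,\xi_-]=\partial[M],\qquad
\sigma_+=[\Sigma;\xi_+,\eta_-],\qquad
\sigma_-=[\Sigma;\eta_+,\xi_-].
\]

\begin{lemma}\label{compress}
There is a nullbordism of $\Sigma$ over which $\xi$ extends and which is built from $\Sigma$ by
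\begin{enumerate}[\myicon]
\item $2$-handles attached along disjoint circles in $\Sigma$, each of which represents an element of $K_+$ or of $K_-$, and
\item handles of index at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $Q$ is a retract of $G_+$ and hence finitely presented.
So $K_+K_-$ is normally generated in $\Gamma$ by finitely many elements, which we may take in $K_+\cup K_-$.
Attach $2$-handles along disjoint circles representing them.
Since $\dim\Sigma\geq4$, the new boundary $\Sigma_1$ has fundamental group $Q$.

By \ref{adma}, $\xi$ extends over $M_+$.
Thus $\Sigma_1$ bounds a manifold $V_1$ over $BQ$.
After interior surgeries $V_1$ is connected and $\pi_1(\Sigma_1)\to\pi_1(V_1)$ is an isomorphism.
By \ref{S3}, $V_1$ is built from $\Sigma_1$ by handles of index at least $2$.
The attaching circles of the $2$-handles are contractible in $V_1$, hence in $\Sigma_1$.
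As $\dim\Sigma_1\geq4$, an isotopy moves them into a ball of $\Sigma$ away from the earlier circles.
There they represent $1\in K_+$.
\end{proof}

\begin{proposition}\label{stack}
There is a class $[S]\in\MM$ which comes from $\Omega_n(X_0)$ and satisfies
\[
\partial[S]=\sigma-\sigma_+-\sigma_- .
\]
\end{proposition}

\begin{proof}
Take the nullbordism of Lemma~\ref{compress} and assign to each circle a sign $\pm$ such that it represents an element of $K_\pm$.
Let $U_\pm\subset\Sigma$ be the union of the attaching regions $S^1\times D^{n-2}$ with sign $\pm$.
The level above the $2$-handles is
\[
N=N^\circ\cup E_+\cup E_-,\qquad N^\circ=\Sigma\setminus\inte(U_+\cup U_-),
\]
where $E_\pm$ is a union of copies of $D^2\times S^{n-3}$ and $\partial E_\pm=\partial U_\pm$.
The remaining part $V$ of the nullbordism has boundary $N$ and is built from the empty set by handles of index at most $n-3$.
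By \ref{S2} it has a psc metric which is a product near $N$.

Let $S$ be the double of $V$ with a long cylinder over $N$ inserted.
We divide $S$ according to \eqref{eq:regions}, giving the lower copy of $V$ to $S_+$ and the upper one to $S_-$.
By Proposition~\ref{necks}, $S$ is realizable.
Absorbing collars into $V$, we have
\[
S_+=V\cup\big(E_+\times[-1,0]\big)\cup\big(N_+\times[0,1]\big),\qquad
S_-=\big(N_-\times[-1,0]\big)\cup\big(E_-\times[0,1]\big)\cup V .
\]

Next we label $S$.
The bundle $\xi$ on $V$ pulls back to $S$.
The lift $\xi_+$ has trivial holonomy along the circles with sign $+$.
So it extends over the corresponding $2$-handles, and in particular over $N_+=N^\circ\cup E_+$.
The components of $E_+$ are simply connected because $n\geq5$.
Hence $\xi_+\cong\eta_+$ over $E_+$, and we can glue $\eta_+$ over $V\cup(E_+\times[-1,0])$ to $\xi_+$ over $N_+\times[0,1]$.
This gives a $+$-lift of $\xi$ over $S_+$.
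In the same way we obtain a $-$-lift over $S_-$.
The two lifts form a labelling for which $S$ maps to $X_0$.

It remains to compute the class of the dividing hypersurface $Z$.
Its sheets carry the following pairs of lifts:
\[
N_-\times\{-1\}\colon\ (\eta_+,\xi_-),\qquad
N^\circ\times\{0\}\colon\ (\xi_+,\xi_-),\qquad
N_+\times\{1\}\colon\ (\xi_+,\eta_-).
\]
The region $S_+$ lies above the middle sheet and below the other two.
Replacing $S$ by $-S$ if necessary, we may assume that the middle sheet has the orientation or spin structure of $\Sigma$.
Then the other two have the opposite one.

Cut $Z$ along the necks and fill each of the resulting copies of $\partial U_\pm$ with $U_\pm$.
The orientation or spin structure extends because it comes from $\Sigma$.
The $\Lambda$-bundle extends uniquely because $\partial U_\pm\to U_\pm$ induces isomorphisms on $\pi_0$ and $\pi_1$.
This operation preserves the bordism class: a bordism is obtained from the cylinder over the new manifold by identifying, at one end, the two copies of $U_+$ and the two copies of $U_-$.

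The middle sheet has now become $\Sigma$ and represents $\sigma$.
The top sheet has become the result of surgery on $-\Sigma$ along the circles with sign $+$.
Both $\xi_+$ and $\eta_-$ extend over the trace of this surgery, so the top sheet represents $-\sigma_+$.
Likewise the bottom sheet represents $-\sigma_-$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
Let $M=M_+\cup_\Sigma M_-$ be a closed connected manifold of dimension $n\geq5$, divided by a connected admissible hypersurface $\Sigma$.
Assume that $M$ is spin, or that $M$ is oriented and $M_+$ and $M_-$ are totally nonspin.
Let $\Omega_*$ denote spin or oriented bordism, respectively.
Then the following are equivalent:
\begin{enumerate}[(i)]
\item\label{m1} $\Sigma$ is minimal for some psc metric on $M$;
\item\label{m2} $\Sigma$ is totally geodesic for some psc metric on $M$;
\item\label{m3} $M_+$ and $M_-$ admit psc metrics with mean convex boundary, and $M$ admits a psc metric;
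\item\label{m4} $M_+$ and $M_-$ admit psc metrics with mean convex boundary, and $p_*[M]\in\Omega_n(BQ)$ is represented by a psc manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{symmetric} gives \ref{m1}$\Rightarrow$\ref{m2}, and \ref{m2}$\Rightarrow$\ref{m3}$\Rightarrow$\ref{m4} is clear.
Assume \ref{m4}.
By Proposition~\ref{principle} it suffices to show $[M]\in\MM$.

Consider the doubles
\[
D_+=M_+\cup_\Sigma(-M_+),\qquad D_-=(-M_-)\cup_\Sigma M_- ,
\]
in which the $+$-side is written first.
They are realizable by Lemma~\ref{symmetric}.
We label $M_+\subset D_+$ as in $M$, and $-M_+$ by the homomorphism $s_-\circ p\colon G_+\to\Gamma_-$.
On $\Sigma$ we use the pair $(\xi_+,\eta_-)$.
We label $D_-$ symmetrically.
Then $[D_\pm]\in\MM$ and $\partial[D_\pm]=\sigma_\pm$.
With $S$ as in Proposition~\ref{stack}, the class
\[
x=[M]-[D_+]-[D_-]-[S]\in\Omega_n(X)
\]
satisfies $\partial x=0$.
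We have to show $x\in\MM$.

By excision,
\[
\Omega_n(X,X_0)\cong\Omega_n(BG_+,B\Gamma_+)\oplus\Omega_n(BG_-,B\Gamma_-).
\]
The images of $[M]$, $[D_+]$, $[D_-]$ and $[S]$ in this group are $([M_+],[M_-])$, $([M_+],0)$, $(0,[M_-])$ and $0$.
So $x$ comes from a class $x_0\in\Omega_n(X_0)$.
The Mayer--Vietoris boundary of $x_0$ in $\Omega_{n-1}(B\Lambda)$ is $\partial x=0$.
Hence $x$ is a sum of two classes which come from the inclusions $i_\pm\colon B\Gamma_\pm\to X$.

The two maps $B\Lambda\to B\Gamma_\pm\to X$ are homotopic along the cylinder.
We precompose them with the maps induced by the homomorphisms $(s_+,s_-)\colon Q\to\Lambda$, $(\id,s_-p)\colon\Gamma_+\to\Lambda$ and $(s_+p,\id)\colon\Gamma_-\to\Lambda$.
This yields, in turn,
\[
j:=i_+\circ Bs_+\simeq i_-\circ Bs_-,\qquad i_+\simeq j\circ Bp,\qquad i_-\simeq j\circ Bp .
\]
Thus $x=j_*y$ for some $y\in\Omega_n(BQ)$.
Since $p\circ j=\id$, we find
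\[
y=p_*x=p_*[M]-p_*[D_+]-p_*[D_-]-p_*[S].
\]
Each term on the right is represented by a psc manifold, the first one by assumption.
So $y$ is represented by a psc manifold $Y$.
Regard $Y$ as a divided manifold with $Y_+=Y$ and $Y_-=\emptyset$, labelled by means of $s_+$.
It is realizable and represents $j_*y=x$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{A converse to the Frankel--Lawson theorem}

For a hypersurface of Heegaard type the condition on the two sides in Theorem~\ref{main} is automatic by Corollary~\ref{oneside}.
Together with Example~\ref{exadm} this gives:

\begin{corollary}\label{converse}
Let $M$ be a closed connected spin manifold of dimension $n\geq5$ which admits a psc metric, and let $\Sigma\subset M$ be of Heegaard type.
If $\pi_1(M)$ is trivial or free, or more generally if both maps $\pi_1(M_\pm)\to\pi_1(M)$ split, then $\Sigma$ is totally geodesic for some psc metric on $M$.
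\hfill\qed
\end{corollary}

\begin{example}
Let $F_1$ and $F_2$ be closed oriented surfaces of genus at least $2$.
Embed $F_1$ into $S^5$ with tubular neighborhood $F_1\times D^3$, and let $B\subset\inte D^3$ be a standard handlebody bounded by $F_2$.
Put $M_+=F_1\times B$.
The complement of $F_1\times D^3$ is simply connected, so van Kampen's theorem gives $\pi_1(M_-)=\pi_1(D^3\setminus B)$.
Hence $F_1\times F_2\subset S^5$ is of Heegaard type, and it is totally geodesic for some psc metric on $S^5$.

The necks of Section~\ref{sec:necks} are essential for our proof here.
We have $\Lambda=G_+\times G_-$, so the dividing hypersurface of any labelled double bounds over $B\Lambda$.
But $F_1\times F_2$ does not.
Indeed, $H^1(F_2)=H^1(B)\oplus H^1(D^3\setminus\inte B)$, so the top cohomology class of $F_1\times F_2$ is pulled back from $B\Lambda$.
\end{example}

\subsection{Gluing without matching boundary metrics}

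By Stolz' theorem \cite{Stolz}, a spin bordism class of dimension $n\geq5$ has a psc representative if and only if its $\alpha$-invariant vanishes.
For trivial $Q$, condition \ref{m4} of Theorem~\ref{main} therefore takes the following form.

\begin{corollary}\label{gluing}
Let $M=M_+\cup_\Sigma M_-$ be a closed connected spin manifold of dimension $n\geq5$.
Assume that $\Sigma$ is connected and that $\pi_1(\Sigma)$ is generated by loops which are contractible in $M_+$ or in $M_-$.
Then $\Sigma$ is totally geodesic for some psc metric if and only if $\alpha(M)=0$ and both $M_+$ and $M_-$ admit psc metrics with mean convex boundary.
\hfill\qed
\end{corollary}

The fundamental groups of $M_\pm$ are arbitrary here, no relation between the two boundary metrics is required, and the existence of a psc metric on $M$ is part of the conclusion.

\subsection{An obstruction which involves both sides}

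Admissibility cannot be omitted from Theorem~\ref{main}, not even for simply connected $M$.

\begin{theorem}\label{counter}
For each $n\geq5$ there is a closed simply connected spin $n$-manifold $M=M_+\cup_\Sigma M_-$ with $\Sigma$ connected such that
\begin{enumerate}[\myicon]
\item $M$ admits a psc metric;
\item $M_+$ and $M_-$ admit psc metrics with mean convex boundary;
\item $\Sigma$ is not minimal for any psc metric on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
The free group $G=\langle u,v\rangle$ acts transitively on $\{1,\ldots,n+1\}$ by $u=(1\,2)$ and $v=(2\,3\,\cdots\,n+1)$.
A point stabilizer $\Gamma\subset G$ is free of rank $n+2$.
Both $u$ and $v$ have a fixed point, so the Schreier graph contains a loop labelled $u$ and a loop labelled $v$.
Hence $\Gamma$ has a basis $\gamma_1,\ldots,\gamma_{n+2}$ in which $\gamma_{n+1}$ and $\gamma_{n+2}$ are conjugate in $G$ to $u$ and $v$.
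Define $\beta\colon\Gamma\to\Z^n$ by sending $\gamma_1,\ldots,\gamma_n$ to the standard basis and the last two generators to $0$.

Give the torus $T^n$ a bounding spin structure.
Let $\Theta\subset T^n$ be an embedded wedge of $n+2$ circles which induces $\beta$, and let $A$ be a regular neighborhood of $\Theta$.
Put $\Sigma=\partial A$ and $M_-=T^n\setminus\inte A$.
Then $\pi_1(\Sigma)=\Gamma$, and $\pi_1(\Sigma)\to\pi_1(M_-)=\Z^n$ is $\beta$.
Two $0$-surgeries in the interior of $A$ change its fundamental group to $\Gamma*G$.
Surgeries on $n+2$ circles then identify each $\gamma_i$ with its image in $G$.
Call the result $M_+$.
The map $\pi_1(\Sigma)\to\pi_1(M_+)$ is the inclusion $\Gamma\subset G$.

The kernel of $\beta$ normally generates $G$, so $M=M_+\cup_\Sigma M_-$ is simply connected.
It is spin bordant to $T^n$, hence nullbordant, and thus admits a psc metric \cite{GL}.
Corollary~\ref{oneside} provides psc metrics with minimal boundary on $M_-$ and on $A$, and then \ref{S1} provides one on $M_+$.

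Suppose that $\Sigma$ is minimal for some psc metric.
By Lemma~\ref{symmetric} and scaling we may assume that the metric has the form \eqref{eq:normal} near $\Sigma$ and that $\scal>n(n-1)$.
Let $\hat M_+\to M_+$ be the $(n+1)$-fold covering with fundamental group $\Gamma$.
One of its boundary components is an isometric copy of $\Sigma$ whose inclusion induces an isomorphism on $\pi_1$.
Let $W$ be the double of $\hat M_+$ along all the other boundary components, so that $\partial W=\Sigma\sqcup-\Sigma$.
For $L\geq1$ form the chain
\[
Y_L=M_-\cup_\Sigma\underbrace{W\cup_\Sigma\cdots\cup_\Sigma W}_{L\text{ copies}}\cup_\Sigma(-M_-).
\]
By \eqref{eq:normal} the metrics on the pieces fit together smoothly.
So $Y_L$ is a closed spin manifold with $\scal>n(n-1)$.

Choose a smooth map $\kappa\colon T^n\to T^n$ which is homotopic to the identity, sends a neighborhood of $A$ into $\Theta$, and is independent of $t$ near $\Sigma$.
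As $\Theta$ is aspherical and $\pi_1(\Sigma)=\pi_1(\hat M_+)$, the map $\kappa|_\Sigma$ extends to a map $\hat M_+\to\Theta$.
We take the extension to be smooth as a map to $T^n$ and independent of $t$ near the boundary.
Using these maps on all pieces, we obtain a smooth map $\Phi\colon Y_L\to T^n$.
It sends the copies of $W$ into $\Theta$ and hence has rank at most $1$ there.

Let $\tilde T=\R^n/m\Z^n$ and denote by tildes the induced coverings and the lifted maps.
There is a smooth map $f\colon\tilde T\to S^n$ of degree $1$ with $|df|=O(1/m)$.
Fix $m$ so large that $f\circ\tilde\kappa$ is $1$-Lipschitz on $\tilde M_-$.
The compact set $f(\tilde\Theta)$ misses some point $o\in S^n$.
Let $(q_s)_{s\in[0,1]}$ be a smooth homotopy of $S^n\setminus\{o\}$ from the identity to a constant map.
Choose a smooth function $\tau\colon Y_L\to[0,1]$ with $\tau=0$ near $M_-$, $\tau=1$ near $-M_-$, and $|d\tau|=O(1/L)$.
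Define $\Psi\colon\tilde Y_L\to S^n$ by
\[
\Psi=
\begin{cases}
f\circ\tilde\Phi&\text{over }M_-,\\
q_\tau\circ f\circ\tilde\Phi&\text{over the copies of }W,\\
\text{constant}&\text{over }-M_- .
\end{cases}
\]
Over the copies of $W$ the differential $d\Psi$ is the sum of two maps of rank at most $1$, one bounded independently of $L$ and the other of norm $O(1/L)$.
Thus $|\Lambda^2d\Psi|\le1$ on all of $\tilde Y_L$ if $L$ is large.
Points close to $o$ have the same preimages under $\Psi$ as under $f\circ\tilde\kappa\colon\tilde T\to S^n$, all of them in $\tilde M_-$.
Hence $\Psi$ has degree $1$.

By Llarull's theorem \cite{Llarull}, a closed spin $n$-manifold with $\scal>n(n-1)$ admits no map to the unit sphere $S^n$ of nonzero degree with $|\Lambda^2d\Psi|\le1$.
This is a contradiction.
\end{proof}

\begin{remark}\label{open}
In this example $Q=\Z^n$, and both conditions of Definition~\ref{admissible} fail.
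For hypersurfaces of Heegaard type condition \ref{adma} always holds.
We do not know whether \ref{admb} is needed for them, that is, whether Corollary~\ref{converse} holds for all fundamental groups without the splitting assumption.
Nonseparating hypersurfaces, nonspin manifolds with a side which is not totally nonspin, and the part of Frenck's question concerning stability are not treated here.
\end{remark}

\end{document}
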